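\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bv}{{\bf v}}

\begin{document}
\title{Convolutions of Vandermonde matrices\\ with arbitrary phase distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Combinations of large independent Vandermonde matrices and deterministic matrices are studied with no assumption on the phase distributions. Every Hermitian polynomial in such matrices is shown to have an almost sure limit eigenvalue distribution. Adjoints need not alternate, and Toeplitz matrices and a wide class of diagonal matrices may act on either side. For $n\geq 2$, the mixed moments with $2n$ Vandermonde factors all converge exactly when the phase distributions have densities in $L^n$. The sufficient criterion of Ryan and Debbah for a mixed moment to depend only on the input spectra is completed to a necessary and sufficient one. The information about the phases which the convolutions retain is identified exactly. Finally, deconvolution is shown to be possible when the moments are infinite, outside a discrete set of aspect ratios.
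\end{abstract}

\section{Introduction}
The eigenvalue distribution of a sum or product of large independent random matrices can often be predicted from those of the individual matrices. For unitarily invariant ensembles the rule is free convolution. Random Vandermonde matrices, which model irregular sampling, antenna arrays and precoders, follow other rules. Put $\T=\mathbb{R}/\mathbb{Z}$, $e(x)=\exp(2\pi\ii x)$ and
\[
 \bv(x)=\frac{1}{\sqrt N}\bigl(1,e(-x),\dots,e(-(N-1)x)\bigr)^T,\qquad
 \bV=\bigl(\bv(x_1)\ \cdots\ \bv(x_L)\bigr).
\]
The phases $x_1,\dots,x_L$ are i.i.d. Their law $\nu$ is the phase distribution, and $c=\lim L/N$ is the aspect ratio.

Building on~\cite{RD1}, Ryan and Debbah~\cite{RD2} considered the following operations, where $\bD$ is diagonal:
\begin{description}
 \item[1)] $\bD\bV^H\bV$ and $\bD+\bV^H\bV$,
 \item[2)] $\bD\bV\bV^H$ and $\bD+\bV\bV^H$,
 \item[3)] $\bV_1^H\bV_1\bV_2^H\bV_2$ and $\bV_1^H\bV_1+\bV_2^H\bV_2$,
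 \item[4)] $\bV_1\bV_1^H\bV_2\bV_2^H$ and $\bV_1\bV_1^H+\bV_2\bV_2^H$.
\end{description}
Their main theorem concerns the mixed moments
\begin{equation}\label{standard}
 \tr\bigl(\bD_1\bV_{i_1}^H\bV_{i_2}\cdots\bD_n\bV_{i_{2n-1}}^H\bV_{i_{2n}}\bigr),
\end{equation}
which cover 1), 3) and 4), but not 2). It states that (\ref{standard}) converges when the phases have continuous densities. It also states that the limit depends only on the input spectra if no factor $\bV_i^H\bV_l$ mixes two phase distributions.

Further results are known for a single matrix. Tucci and Whiting~\cite{TW} showed that $\bV^H\bV$ has a limit eigenvalue distribution when the density is continuous. They also extended the moment formulas to densities which lie in every $L^q$, $q<\infty$, and have nonnegative Fourier coefficients. Nordio and Chiasserini~\cite{NC} wrote the limit as a mixture of the limits for uniform phases, under regularity assumptions on the density. Boedihardjo and Dykema~\cite{BD} found the limits of all moments, alternating or not, of one square matrix with uniform phases, together with diagonal matrices sampled from continuous functions.

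In this contribution we remove the assumptions on the phases, for any number of matrices, and make the criterion exact:

{\em Every Hermitian polynomial in independent Vandermonde matrices has a limit eigenvalue distribution, whatever the phase distributions are. The limit of (\ref{standard}) is determined by the spectra if and only if the criterion of~\cite{RD2} holds or the Vandermonde factors spell a nontrivial word in the free group. In the latter case the limit is zero.}

We also find the sharp integrability condition for the moments, include the operations 2), and treat deconvolution without moments. One question about exceptional aspect ratios remains open, see Section~\ref{sec:conclusion}.

Several tools are borrowed. We use the bound of Mingo and Speicher~\cite{MS} on graph sums, much as Au et al.~\cite{Au} do for permutation invariant matrices. Encoding equalities of indices by unitaries is an idea of Pisier~\cite{Pisier}. Approximation up to small rank and small norm is standard for Toeplitz matrices~\cite{SC}, and (\ref{vonneumann}) below is a generalized von Neumann inequality in the sense of~\cite{GT}.

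Section~\ref{sec:essentials} fixes the setting, and Section~\ref{sec:results} states the results. The proofs are in the appendices.

\section{Random matrix background essentials}\label{sec:essentials}
We write $\Tr$ for the trace, $\tr$ for the normalized trace, $\|\cdot\|$ for the operator norm, and ${\bf e}_j$ for the coordinate vectors. Integrals of functions on $\T$ are with respect to Lebesgue measure. Limits are taken as $L\to\infty$.

A {\em model} consists of finitely many objects of each of the following kinds.
\begin{itemize}
 \item Spaces $\C^N$, where $N=N(L)$ and $L/N$ converges in $(0,\infty)$. Distinct spaces may have equal dimensions.
 \item Independent Vandermonde matrices $\bV_i$. Each maps one of the spaces (its input space) into one of the spaces (its output space, possibly the same). Its phase distribution $\nu_i$ is any fixed Borel probability measure on $\T$. We denote by $p_i$ the density of the absolutely continuous part of $\nu_i$.
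 \item Deterministic diagonal matrices $\bD_r$, and Toeplitz matrices ${\bf T}(g)=(\hat g(k-l))_{k,l}$ with fixed symbols $g\in L^1(\T)$. Each acts on one of the spaces.
\end{itemize}

For a sequence $a$ on $\{0,\dots,N-1\}$, always extended by zero, put $\|a\|_u=\sup_\theta N^{-1}|\sum_k a(k)e(k\theta)|$. A uniformly bounded sequence $a$, depending on $L$, is {\em tame} if for each $\epsilon>0$ there is a finite sum
\begin{equation}\label{tame}
 b(k)=\sum_t f_t(k/N)\,e(k\theta_t)\quad\mbox{with}\quad\limsup\|a-b\|_u\leq\epsilon,
\end{equation}
where $f_t\in C[0,1]$ and $\theta_t\in\T$ do not depend on $L$.

\begin{definition}
Let $d(k)$ be the vector of the $k$'th entries of the diagonal matrices on a space $\C^N$. These matrices {\em converge weakly} if $N^{-1}\sum_k\delta_{d(k)}$ converges weakly to a probability measure. They are {\em regular} if, in addition, $F(d(k),\dots,d(k+h))$ is tame for each $h\geq0$ and each bounded continuous $F$.
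\end{definition}

In a model we require weak convergence on every space, and regularity on output spaces and on spaces which carry a Toeplitz matrix. Samples $d(k)=f(k/N)$ of a continuous function are regular, and so are periodic sequences. Almost every realization of a stationary ergodic sequence, for instance an i.i.d. sequence, is also regular. Indeed, by the uniform Wiener--Wintner theorem~\cite{Bourgain}, a function orthogonal to all eigenfunctions has $\|\cdot\|_u\to0$ along almost every orbit. Finite sums of eigenfunctions give sequences of the form (\ref{tame}), and countably many $F$ suffice by tightness.

A model is {\em standard} if it has no Toeplitz matrices, and all $\bV_i$ have the same input space $\C^L$, which carries all the $\bD_r$ and is not an output space. This is the setting of (\ref{standard}), and it involves no regularity assumption.

A {\em word} is a product, mapping one of the spaces into itself, of the form
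\begin{equation}\label{word}
 \bW=\bA_1\bX_1\cdots\bA_m\bX_m\bA_{m+1},\qquad \bX_k\in\{\bV_{i_k},\bV_{i_k}^H\}.
\end{equation}
Here each $\bA_k$ is a possibly empty product of deterministic matrices and their adjoints. Under a trace we absorb $\bA_{m+1}$ into $\bA_1$. A {\em Hermitian polynomial} is a formally self-adjoint linear combination of words on one space.

Let ${\cal P}(m)$ be the set of partitions of $\{1,\dots,m\}$, ordered by refinement, and let $|\rho|$ be the number of blocks of $\rho$. As in~\cite{RD2}, $k$ and $l$ share a block of $\sigma_1$ when $i_k=i_l$, and share a block of $\sigma$ when $\nu_{i_k}=\nu_{i_l}$. We also put $[0,1]_n=\{\{1,2\},\dots,\{2n-1,2n\}\}$.

\begin{definition}
For $\rho\leq\sigma_1$, the directed graph $G_\rho$ has a {\em phase vertex} and a {\em column vertex} for each block $B$. Both have type $i(B)$, the common value of $i_k$ on $B$. A factor $\bV_i$ has the phase vertex of its block on its left and the column vertex on its right. For $\bV_i^H$ the sides are reversed. The $k$'th edge carries $\bA_k$ and runs from the right vertex of $\bX_{k-1}$ to the left vertex of $\bX_k$, cyclically. We call $\rho$ {\em tree-like} if $G_\rho$ has $|\rho|+1$ connected components.
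\end{definition}

A connected directed graph $\Gamma$ is {\em Eulerian} if a closed directed walk uses each edge exactly once. Suppose it has $q$ vertices and $\ell$ edges. Let $\Lambda\subset\mathbb{Z}^\ell$ be the lattice of circulations, i.e. of edge labellings with equal inflow and outflow at each vertex. The labels outside a spanning tree are free and determine the others, so $\Lambda$ has rank $d=\ell-q+1$. Put
\[
 K_\Gamma=\lim_{N\to\infty}N^{-d}\,\#\bigl(\Lambda\cap[0,N)^\ell\bigr).
\]
This is the volume of a rational polytope in $[0,1]^d$, which has interior points because constant labellings are circulations. Thus $K_\Gamma$ is rational and $0<K_\Gamma\leq1$. For $\pi\in{\cal P}(n)$, let $\Gamma_\pi$ be the directed $n$-cycle with vertices identified according to $\pi$. The numbers $K_\pi=K_{\Gamma_\pi}$ are the expansion coefficients of~\cite{RD1}.

\section{Statement of main results}\label{sec:results}
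We begin with the existence of all convolutions.

\begin{theorem}\label{thm:main}
In any model, the empirical eigenvalue distribution of any Hermitian polynomial converges weakly, almost surely, to a non-random probability measure. The limit depends on the phase distributions only through the $p_i$.
\end{theorem}

The proof, in Appendix~\ref{app:main}, shows that columns drawn from the singular part of $\nu_i$ act as zero columns. For real $\bD$ the theorem covers all of 1)--4), with $\bD$ regular in 2), since each product there has the nonzero eigenvalues of a Hermitian polynomial. It also covers non-alternating expressions such as $\bV+\bV^H$, and the singular values of any polynomial.

\subsection{Mixed moments}
For (\ref{standard}), each component $C$ of $G_\rho$ contains only column vertices or only phase vertices. In the first case, let $D_C$ be the limit of the normalized trace of the product of the $\bD_r$ on its edges. In the second case, let $|C|$ be its number of vertices, and $c_C$ the common aspect ratio of their matrices. Let ${\cal T}$ be the set of tree-like $\rho\leq\sigma_1$ for which no component has two column vertices of the same type. The components are then Eulerian, by Lemma~\ref{lem:expansion}.

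\begin{theorem}\label{thm:moments}
Assume in (a) and (b) that each $\nu_i$ has a density in $L^n$.

(a) If the diagonal entries and the symbols of a model are uniformly bounded, then $\tr(\bW)$ converges in mean to a constant for each word with at most $2n$ Vandermonde factors.

(b) Assume only, as in~\cite{RD2}, that all $\tr(\bD_{r_1}\cdots\bD_{r_s})$ converge. Then the expectation of (\ref{standard}) converges to
\begin{equation}\label{formula}
 \sum_{\rho\in{\cal T}}\ \prod_{C\ \mathrm{column}}D_C\prod_{C\ \mathrm{phase}}\Bigl(c_C^{|C|-1}K_C\int\prod_{B\in C}p_{i(B)}(x)\,dx\Bigr).
\end{equation}

(c) If $n\geq2$ and $\nu$ does not have a density in $L^n$, then $\tr((\bV^H\bV)^n)\to\infty$ almost surely.
\end{theorem}

See Appendix~\ref{app:moments}. For continuous densities, (\ref{formula}) is a graph form of the expansion in~\cite{RD2}.

\subsection{The exact criterion}
Associate with (\ref{standard}) the element $w=g_{i_1}^{-1}g_{i_2}\cdots g_{i_{2n-1}}^{-1}g_{i_{2n}}$ of the free group on generators $g_1,g_2,\dots$

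\begin{theorem}\label{thm:criterion}
Fix $i_1,\dots,i_{2n}$, the aspect ratios and $\sigma$, and let the densities vary in $L^n$. The limit (\ref{formula}) is a function of the limit spectra of the $\bV_i^H\bV_i$ and the joint moments of the $\bD_r$ if and only if
\[
 \sigma\geq[0,1]_n\quad\mbox{or}\quad w\neq1 .
\]
If $w\neq1$ it is zero. If $\sigma\geq[0,1]_n$ it is a polynomial with rational coefficients in the joint moments of the $\bD_r$ and the first $n$ moments of the limit spectra.
\end{theorem}

This is proved in Appendix~\ref{app:criterion}.

\subsection{The convolutions $\bD\bV\bV^H$ and $\bD+\bV\bV^H$}
By Theorem~\ref{thm:main}, these exist for all phase distributions when $\bD$ is real and regular, and also when $\bD$ is replaced by a Toeplitz matrix with real symbol. Weak convergence of $\bD$ alone is not enough. For uniform phases and $\bD=\mathrm{diag}(f(k/N))$ one has (compare~\cite{BD})
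\[
 \tr\bigl(\bD(\bV\bV^H)^4\bigr)\to\int_0^1f(t)\Bigl(c+6c^2+6c^3+c^4+c^2\bigl(\tfrac12+t(1-t)\bigr)\Bigr)dt .
\]
The last term comes from the crossing partition, for which the set of $(y,z)\in[0,1]^2$ with $t+y-z\in[0,1]$ has area $\frac12+t(1-t)$. The functions $t$ and $|2t-1|$ have the same distribution, but give the values $\frac1{12}$ and $\frac1{16}$ for $\int f(t)t(1-t)dt$. If we alternate between them as $L$ grows, the polynomial $(\bV\bV^H)^2\bD(\bV\bV^H)^2$ has no limit distribution.

\subsection{Deconvolution without moments}
Let $\mu_\lambda$ be the limit distribution of $\bV\bV^H$ for uniform phases and aspect ratio $\lambda$, with $\mu_0=\delta_0$. Appendix~\ref{app:main} shows that the mixture formula of~\cite{NC} holds for every $\nu$. That is, the limit distribution of $\bV\bV^H$ is
\begin{equation}\label{mixture}
 \mu_{p,c}=\int_\T\mu_{cp(x)}\,dx .
\end{equation}
It depends only on the law of $p(U)$, where $U$ is uniform on $\T$. To recover this law we use the entire function
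\[
 \phi(t)=1+\sum_{k\geq1}\frac{(-t^2)^k}{(2k)!}\sum_{\pi\in{\cal P}(2k)\ \mathrm{a\ pairing}}K_\pi .
\]
It is the characteristic function of the limit law of random Toeplitz matrices~\cite{BDJ}.

\begin{theorem}\label{thm:deconv}
Let $p,p'$ belong to two arbitrary phase distributions, and assume that $H(t)=\Pr(p(U)>t)-\Pr(p'(U)>t)$ is not identically zero. Put ${\cal E}=\{c>0:\mu_{p,c}=\mu_{p',c}\}$.

(a) There is $a\geq0$ such that $\phi(a/(2\sqrt c))=0$ for all $c\in{\cal E}$. In particular, ${\cal E}$ is finite or is a sequence tending to zero.

(b) ${\cal E}$ is empty if $H(t)\geq0$ for all large $t$, if $H(t)\leq0$ for all large $t$, or if $\int\exp(\epsilon\sqrt p)<\infty$ for some $\epsilon>0$.
\end{theorem}

The proof is in Appendix~\ref{app:deconv}. By (a), the spectra at two aspect ratios $c,c'$ always determine the law of $p(U)$, provided $\sqrt{c/c'}$ avoids the countable set of quotients of real zeros of $\phi$.

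\subsection{What the convolutions depend on}
\begin{theorem}\label{thm:invariant}
Consider standard models with fixed aspect ratios and arbitrary phase distributions $\nu_1,\dots,\nu_s$.

(a) The limits in Theorem~\ref{thm:main} depend only on the weak limit of the diagonal matrices and the joint law of $(p_1(U),\dots,p_s(U))$. If matrices with a common output space have the same $p_i$, the individual laws of the $p_i(U)$ may replace the joint law.

(b) If all $\bV_i$ have the same output space, then these limits, taken over all polynomials and diagonal matrices, determine the joint law of $(p_1(U),\dots,p_s(U))$.
\end{theorem}

See Appendix~\ref{app:invariant}. The second part of (a) corresponds to $\sigma\geq[0,1]_n$ and applies to 1) and 3). With Theorem~\ref{thm:deconv}, it shows that these convolutions are determined by the input spectra at two suitable aspect ratios, with no hypothesis on the phases.

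\section{Conclusion and further directions}\label{sec:conclusion}
Vandermonde convolutions exist for all phase distributions. For mixed moments, both the condition for convergence and the criterion for spectral dependence are now exact.

We have not proved that the set ${\cal E}$ in Theorem~\ref{thm:deconv} is always empty. Thus we do not know whether the spectrum at one prescribed aspect ratio always determines the law of $p(U)$. A counterexample would need two unbounded densities whose tail functions cross infinitely often, and an aspect ratio matched to a zero of $\phi$.

\appendices

\section{Mixed moments in reduced models}\label{app:reduced}
Let $p\geq0$ and $\int p\leq1$. A {\em thinned} Vandermonde matrix with density $p$ has independent columns, each equal to $\bv(x)$ with probability $p(x)dx$ and to zero with the remaining probability. A {\em reduced model} has independent thinned matrices with bounded densities, uniformly bounded diagonal entries, and trigonometric polynomials as symbols.

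Two facts will be used repeatedly. First, the vectors $\bv((k+\tau)/N)$, $0\leq k<N$, form an orthonormal basis for each $\tau$, and
\begin{equation}\label{discretize}
 \int_\T F(x)\,dx=\frac1N\int_0^1\sum_{k=0}^{N-1}F\Bigl(\frac{k+\tau}{N}\Bigr)d\tau .
\end{equation}
Second, if the $\varepsilon(k)$ are independent random signs, then
\begin{equation}\label{signs}
 1_{k=l}=\E[\varepsilon(k)\varepsilon(l)] .
\end{equation}

We also use the following theorem~\cite{MS}. Let $G$ be a directed graph, with loops and multiple edges allowed. Attach to each vertex an index with $O(L)$ values, and to each edge a matrix of bounded norm. Then the sum over all indices of the product of the corresponding matrix entries is $O(L^{r(G)})$. To define $r(G)$, contract the two-edge connected components of $G$ to obtain a forest. Each isolated node of the forest contributes $1$ to $r(G)$, and each node of degree one contributes $1/2$.

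Let $C$ be an Eulerian graph with $q$ phase vertices, which carry weights $p_B$, and any number of typed column vertices. Let the successive edges of its closed walk carry $N\times N$ matrices $\bA_1,\dots,\bA_s$. Define
\[
 t(C)=N^{q-1}{\sum_j}^*\int_{\T^q}\Tr(\bA_1{\bf Q}_1\cdots\bA_s{\bf Q}_s)\prod_Bp_B(x_B)\,dx_B .
\]
Here ${\bf Q}_k=\bv(x_B)\bv(x_B)^H$ if edge $k$ ends at the phase vertex $B$, and ${\bf Q}_k={\bf e}_{j_B}{\bf e}_{j_B}^H$ if it ends at the column vertex $B$. The star means that distinct column vertices of the same type have distinct indices.

\begin{lemma}\label{lem:expansion}
If $\rho$ is tree-like, the edges of each component of $G_\rho$ form a closed walk in their cyclic order. Moreover, $\bX_1\cdots\bX_m$ then becomes trivial in the free group when $\bV_i,\bV_i^H$ are read as $g_i,g_i^{-1}$. In a reduced model, for $m\geq1$,
\[
 \frac1L\E\Tr(\bW)=\sum_{\rho\ \mathrm{tree\mbox{-}like}}\ \prod_C\Bigl(\frac{L}{N_C}\Bigr)^{q_C-1}t(C)+O(L^{-1}),
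\]
where the component $C$ lies in a space of dimension $N_C$ and has $q_C$ phase vertices, with weights $p_{i(B)}$.
\end{lemma}

\begin{IEEEproof}
Let ${\cal F}$ be the forest of $G_\rho$. Form a graph ${\cal H}$ by adding, for each block, a {\em link} between the nodes containing its two vertices. Reading the word cyclically gives a closed walk in ${\cal H}$ which visits all nodes and uses each edge of ${\cal F}$ exactly once. So ${\cal H}$ is connected, and no edge of ${\cal F}$ is a bridge of ${\cal H}$.

Suppose that ${\cal F}$ has an edge. Group the nodes into clusters connected by links. Consider a cluster with $a$ nodes that are isolated in ${\cal F}$ and $b$ other nodes. It has at least $a+b-1$ links, and $b\geq1$ by connectedness. If $b\geq2$, then $a+b-1\geq a+b/2$. If $b=1$, the non-isolated node cannot have degree one in ${\cal F}$, since its edge would be a bridge of ${\cal H}$. In both cases the number of links is at least the contribution of the cluster to $r(G_\rho)$. Hence $r(G_\rho)\leq|\rho|$.

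If ${\cal F}$ has no edge, $r(G_\rho)$ is the number of nodes. This is at most $|\rho|+1$, with equality exactly when ${\cal H}$ is a tree. The number of components never exceeds $r(G_\rho)$. Therefore $\rho$ is tree-like exactly when $G_\rho$ has no bridges and ${\cal H}$ is a tree, and $r(G_\rho)\leq|\rho|$ otherwise.

In a tree, a closed walk which leaves a node by a link returns by the same link, and hence to the same vertex of $G_\rho$. The walk also reduces to the empty one when immediate reversals are deleted. This proves the first two assertions.

Now expand each factor as a sum over its columns, using $\bV=\sum_j\bv(x_j){\bf e}_j^H$ with zero columns omitted. Let $\rho$ record which factors use the same column of the same matrix. The contribution of $\rho$ to $\E\Tr(\bW)$ is a starred sum over the $j_B$, and an integral against $\prod_Bp_{i(B)}(x_B)dx_B$, of a product of factors ${\bf u}^H\bA_k{\bf u}'$. Here ${\bf u},{\bf u}'$ are the vectors $\bv(x_B)$ or ${\bf e}_{j_B}$ at the ends of edge $k$.

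Apply (\ref{discretize}) at each phase vertex, which gives a factor $O(L^{-|\rho|})$. Expand the starred condition as a product of terms $1-1_{j_B=j_{B'}}$, and use (\ref{signs}). The densities and signs only add loops carrying bounded diagonal matrices. By~\cite{MS} the contribution is $O(L^{r(G_\rho)-|\rho|})$, which is $O(1)$ unless $\rho$ is tree-like.

For tree-like $\rho$, an equality $j_B=j_{B'}$ between different components gives a bridgeless graph with $|\rho|$ components, and so a term $O(1)$. We may therefore drop the conditions between different components. The contribution then factorizes, and the normalizations agree because $\sum_C(q_C-1)=-1$.
\end{IEEEproof}

\begin{lemma}\label{lem:holder}
For $q\geq1$ and complex weights in $L^q$,
\[
 |t(C)|\leq\kappa\prod_k\|\bA_k\|\prod_B\|p_B\|_q .
\]
The constant $\kappa$ depends only on the graph, and is $1$ if there are no column vertices.
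\end{lemma}

\begin{IEEEproof}
Remove the star by inclusion--exclusion, which identifies some column vertices. Apply (\ref{discretize}) and fix the $\tau_B$. Give each visit to a vertex its own index, and impose equality between consecutive visits to that vertex by (\ref{signs}), with independent signs for each pair of visits.

The sum becomes $N^{-1}\E\Tr(\bA_1{\bf U}_1\cdots\bA_s{\bf U}_s)$, where ${\bf U}_k$ is diagonal in the orthonormal basis of its vertex. All ${\bf U}_k$ are unitary, except one for each phase vertex, which has eigenvalues $\pm p_B((l+\tau_B)/N)$. H\"older's inequality for Schatten norms gives the bound
\[
 \prod_k\|\bA_k\|\prod_B\Bigl(\frac1N\sum_l\bigl|p_B((l+\tau_B)/N)\bigr|^q\Bigr)^{1/q}.
\]
Integrate over the $\tau_B$ and use Jensen's inequality.
\end{IEEEproof}

\begin{lemma}\label{lem:limit}
In a reduced model each $t(C)$ converges. If $C$ has no column vertices and all its edges carry the identity, the limit is $K_C\int\prod_Bp_B$.
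\end{lemma}

\begin{IEEEproof}
Suppose first that the space is not an output space and carries no Toeplitz matrix. Then $q=0$, and the diagonal matrices force all indices to be equal. So $t(C)=0$ if two vertices have the same type. Otherwise $t(C)=\tr(\bA_1\cdots\bA_s)$, which converges.

In all other cases the diagonal matrices are regular. By linearity we may assume that each $\bA_k$ has one nonzero diagonal. Apart from $O(1)$ places, its entries are products of shifted diagonal entries and their conjugates. All such products are tame. If $q=0$, one index determines the others by fixed shifts. Then $t(C)$ is zero or the mean of a tame sequence, which converges by (\ref{tame}).

Let $q\geq1$. By Lemma~\ref{lem:holder} and linearity we may take $p_B(x)=e(m_Bx)$ with $m_B\in\mathbb{Z}$. Cut the closed walk at its visits to phase vertices. The pieces are the $\ell$ edges of an Eulerian graph $\Gamma$ on the phase vertices. Expand in coordinates. Within piece $k$, the first index $r_k$ determines all others by fixed shifts.

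Integration over $x_B$ prescribes the net flow of $r$ at $B$, as a constant independent of $L$. The solutions form the empty set or a coset $r^0+\Lambda$, of rank $d=\ell-q+1$. The column vertices impose conditions $r_k-r_l=h$ or $r_k-r_l\neq h$. A difference $r_k-r_l$ is either constant on the coset, or equals $h$ at only $O(N^{d-1})$ of its points in $[0,N)^\ell$. Hence $t(C)$ tends to zero, or differs by $o(1)$ from
\[
 S=N^{-d}\sum_{r\in r^0+\Lambda}\prod_ka_k(r_k),
\]
where the $a_k$ are products of shifted entries as above.

Call two edges equivalent if their coordinates agree on $\Lambda$. On the coset these coordinates differ by constants, so we can merge their factors. The product then runs over one edge from each class, and the $a_k$ are still tame. We claim that, for arbitrary bounded sequences supported in $[0,N)$,
\begin{equation}\label{vonneumann}
 |S|\leq \kappa\,\|a_k\|_u\prod_{l\neq k}\|a_l\|_\infty .
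\end{equation}

We first find $z,z'\in\Lambda$ with $z_k=z_k'=1$ and $z_lz_l'=0$ for all $l$ not equivalent to $k$. If $k$ is a loop, take this loop for both. Otherwise, consider an edge separating the endpoints of $k$ in $\Gamma-k$. Together with $k$ it forms a cut, which the closed walk crosses once in each direction. So it is equivalent to $k$. Double all such edges and apply Menger's theorem. This gives two undirected paths in $\Gamma-k$ between the endpoints of $k$ which share no other edges. Closing them with $k$ gives $z$ and $z'$.

Replace $r$ by $r+\alpha z+\beta z'$ in $S$, and average over $0\leq\alpha,\beta<N$. Only $O(N^d)$ values of $r$ contribute. For each of them, the average has the form
\[
 N^{-2}\sum_{\alpha,\beta}a_k(r_k+\alpha+\beta)f(\alpha)g(\beta),\qquad \|f\|_\infty\|g\|_\infty\leq\prod_{l\neq k}\|a_l\|_\infty .
\]
By Parseval's identity its modulus is at most $\|a_k\|_u\|f\|_\infty\|g\|_\infty$. This proves (\ref{vonneumann}).

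We can now replace the $a_k$, one at a time, by sums (\ref{tame}), choosing each accuracy after the earlier replacements. It remains to treat $a_k(r)=f_k(r/N)e(r\theta_k)$ on $[0,N)$. If the character $e(\sum_kr_k\theta_k)$ is trivial on $\Lambda$, then $S$ is a constant times a Riemann sum over a polytope, and converges. Otherwise, translation by a suitable fixed element of $\Lambda$ gives $S=\zeta S+o(1)$ with $\zeta\neq1$, so $S\to0$.

In the special case of the statement there are no shifts. Since $\Gamma$ is connected, the flow equations are solvable exactly when $\sum_Bm_B=0$, and then $S\to K_C$. This is the stated formula.
\end{IEEEproof}

Thus $\E\tr(\bW)$ converges for every word in a reduced model, the case $m=0$ being the same as $q=0$ above. For (\ref{standard}) the limit is (\ref{formula}).

For one thinned $N\times L$ matrix, expansion over the columns gives
\[
 \E\tr\bigl((\bV\bV^H)^n\bigr)=\sum_{\pi\in{\cal P}(n)}\frac{L(L-1)\cdots(L-|\pi|+1)}{N^{|\pi|}}\,t(\Gamma_\pi).
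\]
By Lemma~\ref{lem:holder}, for any density $p\in L^n$,
\begin{equation}\label{bell}
 \E\tr\bigl((\bV\bV^H)^n\bigr)\leq\sum_{\pi\in{\cal P}(n)}\Bigl(\frac LN\Bigr)^{|\pi|}\int p^{|\pi|}.
\end{equation}
For bounded $p$, Lemma~\ref{lem:limit} gives the limit $\sum_\pi K_\pi\int(cp)^{|\pi|}$. These limits are at most the moments of a Poisson law. They therefore determine a measure with exponential moments, to which the mean eigenvalue distribution converges. In particular,
\begin{equation}\label{mumoments}
 \int y^n\,d\mu_\lambda(y)=\sum_{\pi\in{\cal P}(n)}K_\pi\lambda^{|\pi|},
\end{equation}
and comparing moments shows that the limit for bounded $p$ is (\ref{mixture}).

\section{The proof of Theorem~\ref{thm:main}}\label{app:main}
Put $\delta(\bX)=\inf_{\bf R}(\|\bX-{\bf R}\|+\mathrm{rank}({\bf R})/L)$. Removing the singular values above $\epsilon$ gives
\begin{equation}\label{delta}
 \delta(\bX)\leq\epsilon+\epsilon^{-q}L^{-1}\Tr|\bX|^q .
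\end{equation}

\begin{lemma}\label{lem:approx}
Let $\bX=(\bX_k)$ and $\bX^{(M)}=(\bX_k^{(M)})$ be finite families of random matrices between the spaces of a model. Assume the following.
\begin{enumerate}
 \item For each $\epsilon>0$ there is $K$ such that, for large $L$, each $\bX_k$ has at most $\epsilon L$ singular values above $K$.
 \item For each $\eta>0$, $\lim_M\limsup_L\Pr(\delta(\bX_k-\bX_k^{(M)})\geq\eta)=0$.
\end{enumerate}
Let $P$ be a Hermitian polynomial, and suppose that the mean eigenvalue distribution of $P(\bX^{(M)})$ converges to a probability measure $\mu^{(M)}$ for each $M$. Then $\mu^{(M)}$ converges to a probability measure, and so does the mean eigenvalue distribution of $P(\bX)$, with the same limit.
\end{lemma}

\begin{IEEEproof}
Given $\epsilon$, write $\bX_k$ as ${\bf Y}_k$ plus a matrix of rank at most $\epsilon L$, with $\|{\bf Y}_k\|\leq K$. Suppose that $\delta(\bX_k-\bX_k^{(M)})<\eta\leq\epsilon$ for all $k$. Then $\bX_k^{(M)}$ is ${\bf Y}_k'$ plus a matrix of rank at most $2\epsilon L$, where $\|{\bf Y}_k-{\bf Y}_k'\|\leq\eta$. For small $\eta$ we have $\|P({\bf Y})-P({\bf Y}')\|\leq\epsilon$. The differences $P(\bX)-P({\bf Y})$ and $P(\bX^{(M)})-P({\bf Y}')$ have rank $O(\epsilon L)$.

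By Weyl's inequalities, the eigenvalue distributions of $P(\bX)$ and $P(\bX^{(M)})$ are at L\'evy distance $O(\epsilon)$. The same holds for the mean distributions when first $M$ and then $L$ is large. The lemma follows because the L\'evy metric is complete.
\end{IEEEproof}

The matrices of a model satisfy the first assumption. For $\bV_i$, $\Tr(\bV_i^H\bV_i)$ is at most the number of columns. For $\bD_r$ we use tightness. Finally, ${\bf T}(g)=N\int g\,\bv\bv^H$ gives $\Tr|{\bf T}(g)|\leq N\|g\|_1$.

\subsection{Reduced models}
The moments of a general polynomial need not determine its law, so we truncate. Let $h(y)=\min(1,M/\sqrt y)$ and $\tilde\bV_i=\bV_ih(\bV_i^H\bV_i)$. Then $\|\tilde\bV_i\|\leq M$, and $\bV_i-\tilde\bV_i$ has rank $O(L/M^2)$.

Write $\|\bX\|_q=(L^{-1}\E\Tr|\bX|^q)^{1/q}$. The mean distribution of $\bV_i\bV_i^H$ converges, with all moments, to a measure $\mu$ with exponential moments. So for any polynomial $g$,
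\[
 \|\tilde\bV_i-\bV_ig(\bV_i^H\bV_i)\|_q^q\to\mathrm{const}\cdot\int y^{q/2}|h(y)-g(y)|^q\,d\mu(y).
\]
Polynomials are dense in $L^q$ of a finite measure with an exponential moment, so the right side can be made arbitrarily small.

By H\"older's inequality and Appendix~\ref{app:reduced}, the expected trace of each word in the $\tilde\bV_i$ and the deterministic matrices converges. These matrices are uniformly bounded, so each Hermitian polynomial in them has a convergent mean eigenvalue distribution. Lemma~\ref{lem:approx} gives the same for the reduced model. The construction also shows that the limit is determined by the limits of the expected traces of words in the reduced model.

\subsection{General models}
Replace each symbol by its $M$'th Fej\'er mean, and project each diagonal entry radially onto the disc of radius $M$. The latter preserves weak convergence and regularity. Both replacements satisfy the second assumption of Lemma~\ref{lem:approx}, by (\ref{delta}) and tightness.

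Write each phase distribution as $\nu=\min(p,M)dx+(p-M)_+dx+\nu_s$, with $\nu_s$ singular. Label each column by the part from which it is drawn. This gives
\begin{equation}\label{split}
 \bV=\bV^{(M)}+\bV'+\bV'' ,
\end{equation}
where $\bV^{(M)}$ and $\bV'$ are thinned matrices with densities $\min(p,M)$ and $(p-M)_+$. We have $\|\bV'\|_2^2=O(\int(p-M)_+)$, so (\ref{delta}) controls $\bV'$.

To control $\bV''$, choose a finite union $J$ of arcs, of total length below $\epsilon$, with $\nu_s(\T\setminus J)<\epsilon$. Choose $\eta>0$ so that the $\eta$-neighborhood of $J$ has length below $2\epsilon$. Let $\Pi$ be the projection onto the span of those $\bv(k/N)$ for which $k/N$ lies in this neighborhood. Its rank is at most $3\epsilon N$ for large $N$. Since $|\bv(y)^H\bv(x)|\leq(2N\,\mathrm{dist}(x,y))^{-1}$, we have
\[
 \|({\bf I}-\Pi)\bv(x)\|^2\leq\frac1{4N\eta^2}\qquad(x\in J).
\]
Hence $\|({\bf I}-\Pi)\bV''\|_2^2=O(\epsilon)+o(1)$. As $\epsilon$ is arbitrary, $\delta(\bV'')\to0$ in probability.

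Lemma~\ref{lem:approx} now shows that the mean eigenvalue distribution converges. The approximating reduced models depend on the $\nu_i$ only through the $p_i$, and so does the limit. Letting $M\to\infty$ also proves (\ref{mixture}) in general.

Finally, changing one of the $O(L)$ independent phases changes the polynomial by a matrix of bounded rank. The empirical distribution function thus changes by $O(1/L)$. By McDiarmid's inequality, its value at a given point differs from its mean by more than $\epsilon$ with exponentially small probability. The Borel--Cantelli lemma, applied at rational points, gives almost sure convergence.

\section{The proof of Theorem~\ref{thm:moments}}\label{app:moments}
(a) In a reduced model the expectations converge. Resampling one column changes $\Tr(\bW)$ by $O((2+\max_i\|\bV_i\|)^m)$. By (\ref{bell}),
\[
 \E\|\bV_i\|^{2m}\leq\bigl(\E\Tr((\bV_i^H\bV_i)^{2m})\bigr)^{1/2}=O(\sqrt L).
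\]
The Efron--Stein inequality shows that $\tr(\bW)$ has variance $O(L^{-1/2})$. This proves (a) for reduced models.

Bounded symbols are handled by Fej\'er means and H\"older's inequality. Indeed, $\|{\bf T}(g)\|\leq\|g\|_\infty$ and $\|{\bf T}(g)\|_2=O(\|g\|_2)$, while each $\|\bV_i\|_q$ is bounded when the densities are bounded.

For densities in $L^n$, use (\ref{split}), where now $\bV''=0$. By (\ref{bell}), $\|\bV\|_{2n}$ and $\|\bV^{(M)}\|_{2n}$ are uniformly bounded, and $\sup_L\|\bV'\|_{2n}\to0$ as $M\to\infty$. By H\"older's inequality, replacing each $\bV$ by $\bV^{(M)}$ changes $\tr(\bW)$ by an amount which tends to zero in mean, uniformly in $L$.

(b) Each phase component has at most $n$ vertices, so (\ref{formula}) is continuous in $p_i\in L^n$. The proof of (a) therefore gives (b) for bounded, weakly convergent $\bD_r$.

In general, group the terms of (\ref{standard}) by the partition $\pi$ which records equalities among the indices $j_1,\dots,j_n$ of $\bD_1,\dots,\bD_n$. The expectation becomes $\sum_\pi\kappa_{\pi,L}S_{\pi,L}$, where $\kappa_{\pi,L}$ does not depend on the $\bD_r$, and
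\[
 S_{\pi,L}=L^{-|\pi|}\sum_{j\ \mathrm{with\ pattern}\ \pi}\ \prod_k\bD_k(j_k,j_k).
\]
By M\"obius inversion, $S_{\pi,L}\to D_\pi:=\prod_{B\in\pi}\lim\tr(\prod_{k\in B}\bD_k)$. The expression (\ref{formula}) also has the form $\sum_\pi\kappa_\pi D_\pi$, so it suffices to prove $\kappa_{\pi,L}\to\kappa_\pi$.

Given $\pi_0$, split the $L$ indices into $|\pi_0|$ nearly equal parts, one for each block. Let $\bD_k$ be the projection onto the part belonging to the block of $k$. Then $S_{\pi,L}=0$ unless $\pi\leq\pi_0$, and $D_{\pi_0}>0$. Since (b) holds for these matrices, the claim follows by induction in the refinement order.

(c) Let $f_L(x)=\frac NL\sum_j|\bv(x)^H\bv(x_j)|^2$. This is the Fej\'er mean of the empirical measure of the phases. By Hoeffding's inequality and the Borel--Cantelli lemma, its Fourier coefficients converge almost surely to those of $\nu$. Since $N\int\bv\bv^H={\bf I}$, Jensen's inequality gives
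\[
 \tr\bigl((\bV^H\bV)^n\bigr)=\frac NL\int\bv^H(\bV\bV^H)^n\bv\geq\Bigl(\frac LN\Bigr)^{n-1}\int f_L^n .
\]
If the left side were bounded along a subsequence, $f_L$ would have a weak limit point in $L^n$. This would be a density for $\nu$.

\section{The proof of Theorem~\ref{thm:criterion}}\label{app:criterion}
If $w\neq1$, then ${\cal T}$ is empty by Lemma~\ref{lem:expansion}.

If $\sigma\geq[0,1]_n$, all vertices of a phase component have the same density. Its factor in (\ref{formula}) is then $K_Cc_i^{q-1}\int p_i^q$ for some $i$ and some $q\leq n$, where $c_i$ is the aspect ratio of $\bV_i$. By (\ref{mixture}) and (\ref{mumoments}), the $k$'th moment of the limit spectrum of $\bV_i^H\bV_i$ is
\begin{equation}\label{triangular}
 \sum_{\pi\in{\cal P}(k)}K_\pi\,c_i^{|\pi|-1}\int p_i^{|\pi|}.
\end{equation}
This system is triangular, with rational coefficients and ones on the diagonal. Inverting it, as in~\cite{RD2}, gives the polynomial form.

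Now let $w=1$. We show that ${\cal T}$ is not empty. The word is built from the empty word by inserting adjacent inverse pairs. Let $\rho$ be the resulting pairing. One pair gives two components. Each further pair subdivides an edge and adds a new component consisting of a loop. So $\rho$ is tree-like.

Suppose that two column vertices of the same type lie in one component. Their phase vertices lie in different components, because ${\cal H}$ is a tree. Merging the two blocks thus lowers both $|\rho|$ and the number of components by one, and the partition stays tree-like. Repeating this leads to a member of ${\cal T}$.

Suppose in addition that $\sigma\not\geq[0,1]_n$. Take $\bD_r={\bf I}$, and assign to the blocks of $\sigma$ distinct translates of one continuous density supported on a short arc. The spectra do not depend on the translations. If the translates are close to each other, all terms of (\ref{formula}) are positive. If their supports are disjoint, all terms vanish, since some edge joins phase vertices with different densities. So the limit is not a function of the spectra.

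\section{The proof of Theorem~\ref{thm:deconv}}\label{app:deconv}
We compare the cosine transform of the singular values with that of $\sqrt{cp(U)}$. For real $s$ and $\xi\geq0$, put $\Psi_\xi(s)=\int\cos(\xi\sqrt y)\,d\mu_{s^2}(y)$.

\begin{lemma}\label{lem:volterra}
There are $k_\xi\in L^2[0,\xi]$, with norms bounded for $\xi$ in bounded sets, such that
\[
 \Psi_\xi(s)=\phi(\xi/2)\cos(\xi s)+\int_0^\xi k_\xi(\eta)\cos(\eta s)\,d\eta .
\]
\end{lemma}

\begin{IEEEproof}
Expand the cosine and use (\ref{mumoments}) with $K_\pi\leq1$. This extends $\Psi_\xi$ to an even entire function with $|\Psi_\xi(s)|\leq\E\cosh(\xi\sqrt Z)$, where $Z$ is Poisson with mean $|s|^2$. Since $\sqrt Z\leq|s|/2+Z/(2|s|)$, we get for $|s|\geq1$
\[
 |\Psi_\xi(s)|\leq\exp\Bigl(\frac{\xi|s|}2+|s|^2\bigl(e^{\xi/(2|s|)}-1\bigr)\Bigr)=O(e^{\xi|s|}).
\]
So $R_\xi(s)=\Psi_\xi(s)-\phi(\xi/2)\cos(\xi s)$ is even and entire, of exponential type at most $\xi$.

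Let now $s\geq1$ be real. Let $X$ have law $\mu_{s^2}$, and put $Y=(X-s^2)/s$. Deleting a singleton from $\pi$ does not change $K_\pi$, since the edges into and out of that vertex carry equal labels. (The empty partition has $K=1$.) Hence (\ref{mumoments}) gives
\[
 \E Y^n=\sum_{\pi\in{\cal P}(n)\ \mathrm{without\ singletons}}K_\pi\,s^{2|\pi|-n}.
\]
In particular $\E Y^2=1$. Each partition which is not a pairing contributes at most $1/s$. By the generating function of the Bell numbers,
\[
 |\E e^{\ii tY}-\phi(t)|\leq s^{-1}\exp(e^{|t|}-1).
\]
We also have $|\sqrt X-s|\leq|Y|$ and
\[
 \sqrt X-s-\frac Y2=-\frac{(\sqrt X-s)^2}{2s}.
\]
Therefore $|\E e^{\ii\xi\sqrt X}-e^{\ii\xi s}\E e^{\ii\xi Y/2}|\leq\xi/(2s)$.

Taking real parts, $R_\xi(s)=O(1/(1+|s|))$ on the real line, uniformly for bounded $\xi$. So $R_\xi$ is in $L^2(\mathbb{R})$, with locally bounded norm. The Paley--Wiener and Plancherel theorems give $k_\xi$.
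\end{IEEEproof}

(a) The continuous function
\[
 u(\xi)=\int_\T\Bigl(\cos\bigl(\xi\sqrt{p(x)}\bigr)-\cos\bigl(\xi\sqrt{p'(x)}\bigr)\Bigr)dx
\]
is not identically zero, since the cosine transform determines a measure on $[0,\infty)$. Let $a=\inf\{\xi\geq0:u(\xi)\neq0\}$. For $c\in{\cal E}$, put $u_c(\xi)=u(\sqrt c\,\xi)$ and $b=a/\sqrt c$.

Integrate $\cos(\xi\sqrt y)$ against $\mu_{p,c}-\mu_{p',c}=0$. As $u_c$ vanishes on $[0,b]$, Lemma~\ref{lem:volterra} gives
\[
 \phi(\xi/2)u_c(\xi)+\int_b^\xi k_\xi(\eta)u_c(\eta)\,d\eta=0\qquad(\xi\geq b).
\]
Suppose that $\phi(b/2)\neq0$. By the Cauchy--Schwarz inequality there is $\kappa$ such that, for small $\epsilon$,
\[
 \sup_{[b,b+\epsilon]}|u_c|\leq\kappa\sqrt\epsilon\,\sup_{[b,b+\epsilon]}|u_c| .
\]
Then $u_c$ vanishes on $[0,b+\epsilon]$ for some $\epsilon>0$, contrary to the definition of $a$. So $\phi(b/2)=0$. The description of ${\cal E}$ follows because $\phi$ is entire and $\phi(0)=1$.

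(b) Suppose that ${\cal E}$ is not empty, so that $a>0$. We have $u(\xi)=-\xi\int_0^\infty H(s^2)\sin(\xi s)\,ds$. The function $f(s)=sH(s^2)$ is integrable on $[0,\infty)$, because $p$ and $p'$ are integrable. Dividing by $\xi$ and differentiating shows that the cosine transform of $f$ vanishes on $(-a,a)$.

It suffices to show that $|f|$ has an exponential moment. The transform is then analytic in a strip, so $f=0$ almost everywhere and $H=0$, a contradiction.

Suppose that $H(s^2)$ has one sign for $s>s_0$. Near the origin, the cosine transform of the positive function $|f|1_{s>s_0}$ agrees up to sign with that of $f1_{s\leq s_0}$, which is entire. A finite positive measure whose characteristic function is analytic near the origin has an exponential moment. We apply this to the even extension of $|f|1_{s>s_0}$.

Suppose instead that $\int\exp(\epsilon\sqrt p)<\infty$. Formula (\ref{triangular}) holds whether or not its terms are finite. Equality of the spectra thus gives $\int(p')^k=\int p^k$ for all $k$. Hence $\int\cosh(\epsilon\sqrt{p'})<\infty$, and $H(s^2)=O(e^{-\epsilon s})$.

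\section{The proof of Theorem~\ref{thm:invariant}}\label{app:invariant}
(a) By Appendix~\ref{app:main}, the limit is determined by the limiting expected traces of words in the reduced models with densities $\min(p_i,M)$. In a standard model, each word with a Vandermonde factor is a cyclic rotation of a word as in (\ref{standard}). These traces are thus given by (\ref{formula}), up to an aspect ratio. The integrals there depend only on the joint law of the $p_i(U)$. A phase component lies in one output space, so under the additional assumption each integral involves a single density.

(b) Fix a probability vector $(\alpha_1,\dots,\alpha_s)$ and $0<t\leq1$. Let the $\bD_i$ be diagonal projections with disjoint supports of sizes $\lfloor t\alpha_iL\rfloor$, and put ${\bf Z}=\sum_i\bV_i\bD_i$.

Consider a Vandermonde matrix with $\lfloor tL\rfloor$ columns and phase distribution $\sum_i\alpha_i\nu_i$. By the law of large numbers, it can be coupled with ${\bf Z}$ so that their nonzero columns agree, up to order and $o(L)$ exceptions. So ${\bf Z}{\bf Z}^H$ has the limit distribution $\mu_{p,tc}$, where $p=\sum_i\alpha_ip_i$. (This extends the description of the sum in 4) given in~\cite{RD2}.)

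As $t$ ranges over an interval, Theorem~\ref{thm:deconv}(a) shows that these limits determine the law of $\sum_i\alpha_ip_i(U)$. Varying $\alpha$, they determine the Laplace transform of $(p_1(U),\dots,p_s(U))$, and hence its law.

\begin{thebibliography}{99}
\bibitem{RD1} \O. Ryan and M. Debbah, ``Asymptotic behavior of random Vandermonde matrices with entries on the unit circle,'' {\em IEEE Trans. Inf. Theory}, vol. 55, 2009. arXiv:0802.3570.
\bibitem{RD2} \O. Ryan and M. Debbah, ``Convolution operations arising from Vandermonde matrices,'' {\em IEEE Trans. Inf. Theory}, vol. 57, 2011. arXiv:0910.4624.
\bibitem{TW} G. H. Tucci and P. A. Whiting, ``Eigenvalue results for large scale random Vandermonde matrices with unit complex entries,'' {\em IEEE Trans. Inf. Theory}, vol. 57, 2011. arXiv:1010.0624.
\bibitem{NC} A. Nordio and C.-F. Chiasserini, ``Field reconstruction in sensor networks with coverage holes and packet losses,'' arXiv:1009.0619.
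\bibitem{BD} M. Boedihardjo and K. Dykema, ``Asymptotic $*$-moments of some random Vandermonde matrices,'' {\em Adv. Math.}, vol. 318, 2017. arXiv:1602.02815.
\bibitem{MS} J. A. Mingo and R. Speicher, ``Sharp bounds for sums associated to graphs of matrices,'' {\em J. Funct. Anal.}, vol. 262, 2012. arXiv:0909.4277.
\bibitem{Au} B. Au, G. C\'ebron, A. Dahlqvist, F. Gabriel and C. Male, ``Large permutation invariant random matrices are asymptotically free over the diagonal,'' arXiv:1805.07045.
\bibitem{Pisier} G. Pisier, ``An inequality for $p$-orthogonal sums in non-commutative $L_p$,'' {\em Illinois J. Math.}, vol. 44, 2000.
\bibitem{SC} S. Serra-Capizzano, ``Distribution results on the algebra generated by Toeplitz sequences: a finite-dimensional approach,'' {\em Linear Algebra Appl.}, vol. 328, 2001.
\bibitem{GT} B. Green and T. Tao, ``Linear equations in primes,'' {\em Ann. of Math.}, vol. 171, 2010.
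\bibitem{Bourgain} J. Bourgain, ``Double recurrence and almost sure convergence,'' {\em J. Reine Angew. Math.}, vol. 404, 1990.
\bibitem{BDJ} W. Bryc, A. Dembo and T. Jiang, ``Spectral measure of large random Hankel, Markov and Toeplitz matrices,'' {\em Ann. Probab.}, vol. 34, 2006.
\end{thebibliography}

\end{document}
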